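\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\Hi}{\mathcal H}

\title[Global well-posedness for mass-critical gKdV]{A short proof of global well-posedness for the mass-critical generalized KdV equation in $H^s$, $s>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miao, Shao, Wu and Xu proved that the quintic generalized KdV equation is globally well-posed in $H^s(\R)$ for $s>6/13$, provided, in the focusing case, that the mass is below that of the ground state. We give a short proof, which works for every $s>0$. It uses no correction terms, resonance analysis, Bourgain spaces or concentration compactness. The main tool is Kato's smoothing identity, with a weight built from the solution itself.
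\end{abstract}

\maketitle

\section{Introduction}

We consider real-valued solutions of
\begin{equation}\label{kdv}
u_t+u_{xxx}=\mu(u^5)_x,\qquad u(0)=u_0\in H^s(\R),\qquad \mu=\pm1 .
\end{equation}
Smooth solutions conserve $\|u\|_2$ and $E(u)=\int(\frac12u_x^2+\frac\mu6u^6)\,dx$. The ground state is $Q(x)=(3\operatorname{sech}^2 2x)^{1/4}$.

\begin{theorem}\label{main}
Let $s>0$. If $\mu=1$, then \eqref{kdv} is globally well-posed in $H^s(\R)$. If $\mu=-1$, the same holds for data with $\|u_0\|_2<\|Q\|_2$. Moreover, if $0<s<1$, then for every $\gamma>0$
\begin{equation}\label{growth}
\|u(t)\|_{H^s}\le C(s,\gamma,u_0)\,(1+|t|)^\gamma .
\end{equation}
\end{theorem}

\subsection*{Previous results}
Kenig, Ponce and Vega \cite{KPV} proved local well-posedness for $s\ge0$, which gives the global result for $s\ge1$. The global result was extended to $s>3/4$ by Fonseca, Linares and Ponce \cite{FLP}, to $s>3/5$ by Farah \cite{F}, and to $s>6/13$ by Miao, Shao, Wu and Xu \cite{MSWX}. To my knowledge, $s>6/13$ is the best previous range in the focusing case $\mu=-1$. The proof in \cite{MSWX} uses the $I$-method \cite{CKSTT} with a correction term. It requires a resonant decomposition of a six-linear multiplier, a case analysis of six- and ten-linear symbols, and multilinear $X^{s,b}$ estimates.

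In the defocusing case, Dodson \cite{D2} proved the stronger result of global well-posedness and scattering in $L^2$. That proof rests on the concentration compactness theory of \cite{KKSV} and on the scattering theorem for the quintic Schr\"odinger equation \cite{D1}.

\subsection*{What is new}
We prove the theorem of \cite{MSWX}, for both signs at once, from the three classical facts (F1)--(F3) below. The solution is only ever split into a low and a high frequency part, and the resonance function $\xi_1^3+\dots+\xi_6^3$ never appears. The same argument covers $0<s\le 6/13$ and gives \eqref{growth}. Both of these appear to be new in the focusing case. We make no claim about $s=0$ or about scattering.

The idea is as follows. Suppose the part of $u$ above frequency $N$ is small in a space-time norm on an interval $J$. Then the low frequency mass satisfies a local conservation law up to an integrable error. Using it as the weight in Kato's identity gives a bilinear estimate with a constant independent of $|J|$. This shows that the part of $u$ above a larger frequency $K$ is much smaller on $J$, so it is still small on a much longer interval. We repeat this finitely many times.

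\subsection*{Sources of the ideas}
Identity \eqref{virial} is Kato's identity \cite{K} in the form of a bilinear virial identity, as in Planchon and Vega \cite{PV}; see \cite{TZ} for free Airy waves. Combining such identities with induction on frequency to reach long times is an idea of Dodson \cite{D1}. Translation-invariant bilinear norms are used in this way by Ifrim and Tataru \cite{IT}. Closest in spirit is Wang's recent work \cite{Wa} on the defocusing cubic Schr\"odinger equation in $\R^2$, which combines a bilinear virial identity with essentially the truncated energy \eqref{calE}. Lemma \ref{transfer} is a known form of the Christ--Kiselev lemma \cite{CK}, namely the embedding $V^2\subset U^p$ of \cite{KT,HHK}. No result from these papers is assumed.

\subsection*{Facts used}
Write $S(t)=e^{-t\partial_x^3}$ and $H^\infty=\bigcap_kH^k(\R)$. Functions of $x$ are real-valued, and the Fourier transform is unitary.

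\begin{itemize}
\item[(F1)] \emph{Local theory} \cite{KPV}. For $s>0$, \eqref{kdv} is locally well-posed in $H^s$ on a time interval depending only on $s$ and an upper bound for $\|u_0\|_{H^s}$. That is, there is a solution in $C_tH^s$, unique in the class of \cite{KPV} and depending continuously on $u_0$. For data in $H^{s'}$, $s'>s$, the same holds in $H^{s'}$ on the same interval.
\item[(F2)] \emph{Linear estimates} \cite{KPV}. $\|\partial_xS(t)f\|_{L^\infty_xL^2_t}+\|S(t)f\|_{L^5_xL^{10}_t}\lesssim\|f\|_2$.
\item[(F3)] \emph{Sharp Gagliardo--Nirenberg inequality} \cite{We}. $\|f\|_6^6\le3(\|f\|_2/\|Q\|_2)^4\|f_x\|_2^2$.
\end{itemize}

Fix $M>0$, with $M<\|Q\|_2$ if $\mu=-1$. By (F3),
\begin{equation}\label{coercive}
E(f)\sim_M\|f_x\|_2^2\qquad\text{whenever }\|f\|_2\le M .
\end{equation}
By (F1) and \eqref{coercive}, data in $H^\infty$ with $\|u_0\|_2\le M$ give global solutions $u\in C^1(\R;H^\infty)$. We call these \emph{smooth solutions}.

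\section{Reduction to a long-time bound}

Let $\|f\|_*=\|\min(|\xi|,1)\hat f\|_2$. This norm measures the energy at low frequencies and the mass at high frequencies.

\begin{proposition}\label{long}
For every integer $A\ge1$ there are $c,\eps_0>0$, depending only on $M$ and $A$, with the following property. If $0<\eps\le\eps_0$ and $u$ is a smooth solution with $\|u(0)\|_*\le c\eps$, then $\|u(t)\|_*\le\eps$ for $0\le t\le\eps^{-A}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, given Proposition \ref{long}]
Let $0<s<1$ and choose $A>3/s$. Let $u\ne0$ be a smooth solution with $\|u_0\|_{H^s}\le R$. The function $u_\lambda(t,x)=\lambda^{-1/2}u(t/\lambda^3,x/\lambda)$ is a smooth solution with the same mass, and
\[
m_\lambda(t):=\|u_\lambda(\lambda^3t)\|_*=\|\min(|\xi|/\lambda,1)\hat u(t)\|_2,
\qquad m_\lambda(0)\le R\lambda^{-s}.
\]
Fix $t\ge0$ and put $\eps=m_\lambda(0)/c$. The conditions $\eps\le\eps_0$ and $\lambda^3t\le\eps^{-A}$ hold for all $\lambda\ge\Lambda:=C(1+t)^{1/(sA-3)}$, where $C=C(s,A,M,R)\ge1$. For these $\lambda$, Proposition \ref{long} applied to $u_\lambda$ gives $m_\lambda(t)\le m_\lambda(0)/c$. For $\lambda<\Lambda$ we use $m_\lambda(t)\le M$. Summing over $\lambda=1,2,4,\dots$, we get
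\[
\|u(t)\|_{H^s}^2\sim\|u_0\|_2^2+\sum_\lambda\lambda^{2s}m_\lambda(t)^2
\lesssim M^2\Lambda^{2s}+\sum_\lambda\lambda^{2s}m_\lambda(0)^2
\lesssim M^2\Lambda^{2s}+R^2 .
\]
For large $A$ this gives \eqref{growth}, with a constant depending only on $s,\gamma,M,R$. Negative times follow from the symmetry $(t,x)\mapsto(-t,-x)$.

Any $u_0\in H^s$ with $\|u_0\|_2\le M$ is the $H^s$ limit of its frequency truncations. These lie in $H^\infty$ and have no larger $L^2$ or $H^s$ norm. By continuous dependence, \eqref{growth} holds throughout the lifespan of the solution with data $u_0$. So (F1) can be iterated to cover any bounded time interval. The case $s\ge1$ follows from the last sentence of (F1).
\end{proof}

\section{A bilinear estimate on intervals of any length}

From now on $u$ is a smooth solution and $J$ is a compact time interval. Space-time norms and double integrals are taken over $J\times\R$, while $\|\cdot\|_q$ is a norm in $x$ only.

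Fix an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Let $P_N$ be the Fourier multiplier $\chi(\xi/N)$. Each $\partial_x^jP_N$ is convolution with an $L^1$ function. Let $\Hi_K$ be the space of $f\in H^\infty$ with $\hat f$ supported in $|\xi|\ge K$. Then
\begin{equation}\label{anti}
f=k_K*f_x\quad\text{for }f\in\Hi_K,\ K\ge1,\qquad\text{where }\|k_K\|_1=\|k_1\|_1/K .
\end{equation}
Here $k_K(x)=k_1(Kx)$, and $k_1$ is the kernel of the multiplier $(1-\chi(2\xi))/(i\xi)$. It is integrable because this multiplier lies in $H^1$.

Write $F^y(t,x)=F(t,x+y)$ and define
\[
\B(F,G)=\sup_{y\in\R}\|F^yG\|_{L^2_{t,x}},\qquad
\|G\|_X=\|G\|_{L^6_{t,x}}+\|G\|_{L^5_xL^{10}_t}.
\]
By Minkowski's inequality, convolution in $x$ satisfies
\begin{equation}\label{conv}
\B(k*F,G),\ \B(F,k*G)\le\|k\|_1\,\B(F,G).
\end{equation}
For $N\ge1$ we set
\[
\ell=P_Nu,\qquad g=u-\ell,\qquad D_N(J)=\B(\ell^2,g)+\|g\|_X^3 .
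\]

\emph{Implicit constants may depend on $M$, $A$ and $N$, but never on $u$, $J$ or $\eps$.} Only finitely many values of $N$, determined by $M$ and $A$, will be used.

Put $P=P_{20N}$ and $v=Pu=\ell+Pg$. Then $\|\ell\|_\infty+\|v\|_\infty\lesssim1$ by Bernstein's inequality, and
\begin{equation}\label{veq}
v_t+v_{xxx}=\mu(v^5)_x+\mu e,\qquad e=\partial_x\big(P(u^5)-v^5\big).
\end{equation}
The next lemma bounds the errors in the conservation laws for $v$.

\begin{lemma}\label{flux}
For each $F\in\{v,v_{xx},v^5\}$ we can write $Fe=b_x+r$, where $b(t)\in H^\infty$ and $\|r\|_{L^1_{t,x}}\lesssim D_N(J)^2$. When $F=v$, we also have $\iint|b|w^2\lesssim\B(\ell,w)^2$ for every $w$.
\end{lemma}

\begin{proof}
Say that an expression has \emph{type} $(i,j)$ if it equals
\[
\int\ell^{y_1}\cdots\ell^{y_i}\,g^{z_1}\cdots g^{z_j}\,d\nu(y,z)
\]
for a finite signed measure $\nu$ depending only on $N$. Types add under multiplication. They are preserved by $P$, and by $\partial_x$ acting on expressions with frequencies at most $200N$, since both are $L^1$ convolutions. For $2\le j\le6$ and $\alpha,\beta\ge0$ we have $\alpha^{6-j}\beta^j\le\alpha^4\beta^2+\beta^6$. Taking $\alpha=\max_n|\ell^{y_n}|$ and $\beta=\max_n|g^{z_n}|$ gives
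\begin{equation}\label{type}
\|G\|_{L^1_{t,x}}\lesssim\B(\ell^2,g)^2+\|g\|_{L^6_{t,x}}^6\le D_N(J)^2
\quad\text{if $G$ has type $(6-j,j)$, $j\ge2$.}
\end{equation}

Since $P(\ell^5)=\ell^5$, we have $e=e_1+\dots+e_5$, where
\[
e_j=\binom5j\partial_x\big(P(\ell^{5-j}g^j)-\ell^{5-j}(Pg)^j\big)
\]
has type $(5-j,j)$. Let $F_0$ be $\ell$, $\ell_{xx}$ or $\ell^5$, according to the choice of $F$. Then
\[
Fe=F_0e_1+r,\qquad r=(F-F_0)e_1+F(e_2+\dots+e_5).
\]
For $F=v$ and $F=v_{xx}$, substitute $v=\ell+Pg$. Every term of $r$ then has at least two factors $g$, so \eqref{type} bounds both summands of $r$. For $F=v^5$, the two summands are pointwise dominated by those for $F=v$, because $v$ and $\ell$ are bounded.

Next, $e_1=5\partial_x\big(\ell^4(1-P)g-(1-P)(\ell^4g)\big)$ has frequencies $|\xi|\ge12N$, while $F_0$ has frequencies $|\xi|\le10N$. Hence $F_0e_1\in\Hi_1$, and by \eqref{anti} it equals $b_x$ with $b=k_1*(F_0e_1)$.

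Finally, let $F=v$. The expressions $P(\ell^4g)$ and $Pg$ do not change if $g$ is replaced by $P_{50N}g$. So $b$ has type $(5,1)$ with $P_{50N}g$ in place of $g$. This factor is $O(1)$ by Bernstein's inequality, as is each factor $\ell$. Keep two factors $\ell$ and use $\iint|\ell^{y_1}\ell^{y_2}|w^2\le\B(\ell,w)^2$.
\end{proof}

\begin{lemma}\label{bilinear}
There is $K=K(M,N)\ge20N$ such that, if $D_N(J)\le1$, $f\in\Hi_K$ and $w=S(t)f$, then
\[
\B(\ell,w_x)+\B(\ell,w)\lesssim\|f\|_2 .
\]
\end{lemma}

\begin{proof}
The equations for $w$ and $v$ give
\[
(\partial_t+\partial_x^3)w^2=3(w_x^2)_x,\qquad
(\partial_t+\partial_x^3)v^2=\big(3v_x^2+\tfrac{5\mu}3v^6\big)_x+2\mu ve .
\]
Let $\phi(t,x)=\int_{-\infty}^xv^2$, so that $0\le\phi\le M^2$. By the first identity,
\begin{equation}\label{virial}
\frac d{dt}\int\phi w^2\,dx=-3\int v^2w_x^2\,dx+\int(\phi_t+\phi_{xxx})w^2\,dx .
\end{equation}
By the second identity and Lemma \ref{flux} with $F=v$,
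\[
\phi_t+\phi_{xxx}=3v_x^2+\tfrac{5\mu}3v^6+2\mu b+2\mu\int_{-\infty}^xr .
\]
Integrating \eqref{virial} over $J$ and using $\|w(t)\|_2=\|f\|_2$, we obtain
\[
3\iint v^2w_x^2\le\big(M^2+2\|r\|_{L^1_{t,x}}\big)\|f\|_2^2
+\iint\big(3v_x^2+\tfrac53v^6+2|b|\big)w^2 .
\]
Here $\|r\|_{L^1_{t,x}}\lesssim1$. The last integral is $\lesssim\B(v,w)^2$ by Lemma \ref{flux} and \eqref{conv}, since $v$ is bounded, $v_x=\partial_xP_{40N}v$ and $\ell=P_Nv$. Applying this to all translates of $f$, and then using \eqref{anti} and \eqref{conv}, we get
\[
\B(v,w_x)\le C\|f\|_2+C\B(v,w),\qquad \B(v,w)\le CK^{-1}\B(v,w_x),
\]
with $C=C(M,N)$ independent of $K$. These quantities are finite, because $v$ is bounded, $f\in H^1$ and $J$ is compact. Taking $K=\max(20N,2C^2)$, we find that both are $\lesssim\|f\|_2$. Since $\ell=P_Nv$, the lemma follows from \eqref{conv}.
\end{proof}

\section{From free waves to the solution}

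By H\"older's inequality, $\|w\|_{L^6_{t,x}}^6\le\|w\|_{L^5_xL^{10}_t}^5\|w\|_{L^\infty_xL^2_t}$. So (F2) and \eqref{anti} give
\begin{equation}\label{freeX}
\|S(t)f\|_X\lesssim\|f\|_2\qquad\text{for }f\in\Hi_1 .
\end{equation}
Define $p\in(2,\frac52]$ by $\frac12-\frac1p=\frac1{10A}$.

\begin{lemma}\label{transfer}
Let $\|G\|_Z$ be one of $\|G\|_{L^6_{t,x}}$, $\|G\|_{L^5_xL^{10}_t}$ and $\|\ell^yG\|_{L^p_tL^2_x}$. Suppose that $\|S(t)f\|_Z\le C_0\|f\|_2$ for all $f$ in a linear subspace $\Hi\subset L^2$. Let $a:J\to\Hi$ be continuous in $L^2$, and suppose that
\[
\|a(\min J)\|_2\le V,\qquad \sum_i\|a(t_{i+1})-a(t_i)\|_2^2\le V^2
\]
for every partition $(t_i)$ of $J$. Then $\|S(t)a(t)\|_Z\lesssim C_0V$.
\end{lemma}

\begin{proof}
We may assume $V>0$. For $n\ge0$, start at $\min J$ and stop each time $a$ has moved a distance $2^{-n}V$ from its value at the previous stop. There are at most $4^n$ stops. Freezing $a$ between stops gives an $\Hi$-valued step function $a_n$ with $\sup_J\|a-a_n\|_2\le2^{-n}V$. Put $a_{-1}=0$. Then $a_n-a_{n-1}$ has $O(4^n)$ steps, with values of norm $O(2^{-n}V)$.

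In the three cases, $\|\cdot\|_Z^q$ is subadditive under partitions of $J$ for $q=6$, $5$ and $p$ respectively. Since $q\ge p$,
\[
\|S(t)(a_n-a_{n-1})\|_Z\lesssim C_0\,4^{n/p}\,2^{-n}V .
\]
This is summable in $n$ because $p>2$. Fatou's lemma completes the proof.
\end{proof}

We will compute $V$ by duality. Let $\Pi$ be the identity or $1-P_K$ for some $K$, and let $a(t)=S(-t)\Pi u(t)$. For $f\in H^\infty$ and $J_i=[t_i,t_{i+1}]$, equation \eqref{kdv} gives
\begin{equation}\label{duhamel}
\langle a(t_{i+1})-a(t_i),f\rangle=-\mu\int_{J_i}\int u^5\,\partial_xS(t)\Pi f\,dx\,dt .
\end{equation}
Also, by Minkowski's inequality,
\begin{equation}\label{mink}
\Big(\sum_i\|G^5\|_{L^1_xL^2_t(J_i)}^2\Big)^{1/2}\le\|G^5\|_{L^1_xL^2_t}=\|G\|_{L^5_xL^{10}_t}^5 .
\end{equation}

In the next two lemmas we assume that
\begin{equation}\label{hyp}
|J|\le\eps^{-A},\qquad\sup_{t\in J}\|u(t)\|_*\le\eps\le1 .
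\end{equation}
Then, for every $N\ge1$ and $t\in J$,
\begin{equation}\label{small}
\|g(t)\|_2\le\eps,\qquad\|\ell(t)\|_\infty^2\le\|\ell(t)\|_2\|\ell_x(t)\|_2\lesssim\eps .
\end{equation}
The first lemma is the usual small-data argument.

\begin{lemma}\label{base}
If \eqref{hyp} holds, $|J|\le1$ and $\eps$ is small enough, then $D_1(J)\lesssim\eps^2$.
\end{lemma}

\begin{proof}
Take $N=1$. Let $t_0=\min J$, $z=S(t-t_0)\ell(t_0)$ and $U=\|u\|_{L^5_xL^{10}_t}$. Note that $S(-t)z$ is constant. By \eqref{duhamel}, (F2) and \eqref{mink}, both $S(-t)(u-z)$ and $S(-t)g$ satisfy the hypothesis of Lemma \ref{transfer} with $V\lesssim\eps+U^5$. Using (F2) for the first and \eqref{freeX} for the second, we get
\[
\|u-z\|_{L^5_xL^{10}_t}+\|g\|_X\lesssim\eps+U^5 .
\]
The free flow preserves $\|z\|_2$ and $\|z_x\|_2$, so $\|z(t)\|_\infty\lesssim\eps^{1/2}$ for all $t$, as in \eqref{small}. Since $z_t=-\partial_x^3P_2z$, it follows that $\|z_t(t)\|_5^5\lesssim\|z(t)\|_5^5\lesssim\eps^{3/2}$. Sobolev's inequality in $t$ on $[t_0,t_0+1]$ now gives $\|z\|_{L^5_xL^{10}_t}\lesssim\eps^{3/10}$.

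Thus $U\lesssim\eps^{3/10}+U^5$. Since $u$ is smooth, $U$ is finite and continuous in the right endpoint of $J$, and it vanishes when $|J|=0$. Hence $U\lesssim\eps^{3/10}$, and so $\|g\|_X\lesssim\eps$. Finally, $\B(\ell^2,g)\lesssim\eps^2$ by \eqref{small}.
\end{proof}

The second lemma gains a power of $\eps$ by raising the frequency.

\begin{lemma}\label{step}
Let $K=K(M,N)$ be as in Lemma \ref{bilinear}. If \eqref{hyp} holds and $D_N(J)\le\eps$, then $D_K(J)\lesssim\eps^{7/5}$.
\end{lemma}

\begin{proof}
Let $\Pi=1-P_K$, $h=\Pi u$ and $a(t)=S(-t)h(t)$. For $f\in H^\infty$, the wave $w=S(t)\Pi f$ has frequencies $|\xi|\ge20N$, so $w_x$ is orthogonal to $\ell^5$. We may therefore replace $u^5$ in \eqref{duhamel} by $u^5-\ell^5=O(\ell^4|g|+|g|^5)$. Since $\ell$ is bounded,
\[
|\langle a(t_{i+1})-a(t_i),f\rangle|
\lesssim\|\ell^2g\|_{L^2_{t,x}(J_i)}\|\ell w_x\|_{L^2_{t,x}}
+\|g^5\|_{L^1_xL^2_t(J_i)}\|w_x\|_{L^\infty_xL^2_t}.
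\]
The two norms involving $w$ are $\lesssim\|f\|_2$, by Lemma \ref{bilinear} and (F2). Take the supremum over $\|f\|_2\le1$, square, and sum in $i$ using \eqref{mink}. As $\|h(t)\|_2\le\eps$, the function $a$ satisfies the hypothesis of Lemma \ref{transfer} with
\[
V\lesssim\eps+\|\ell^2g\|_{L^2_{t,x}}+\|g\|_X^5\lesssim\eps .
\]

For $f\in\Hi_K$ we have $\|\ell^yS(t)f\|_{L^q_tL^2_x}\lesssim\|f\|_2$, uniformly in $y$. This holds for $q=2$ by Lemma \ref{bilinear} and trivially for $q=\infty$, hence for $q=p$. Together with \eqref{freeX}, Lemma \ref{transfer} gives
\[
\|h\|_X+\sup_y\|\ell^yh\|_{L^p_tL^2_x}\lesssim\eps .
\]
By H\"older's inequality in time, $\B(\ell,h)\lesssim|J|^{1/(10A)}\eps\le\eps^{9/10}$. Since $P_Ku=\ell+P_Kg$,
\begin{align*}
D_K(J)&\lesssim\|\ell\|_{L^\infty_{t,x}}\B(\ell,h)+\|g\|_{L^6_{t,x}}^2\|h\|_{L^6_{t,x}}+\|h\|_X^3\\
&\lesssim\eps^{1/2}\eps^{9/10}+\eps^{2/3}\eps+\eps^3\lesssim\eps^{7/5}.\qedhere
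\end{align*}
\end{proof}

\section{Proof of Proposition \ref{long}}

Suppose that \eqref{hyp} holds on $I=[0,T]$. Let $N_0=1$ and $N_{k+1}=K(M,N_k)$. We claim that, if $\eps$ is small in terms of $M$ and $A$, then for $k=0,1,\dots,10A$
\begin{equation}\label{induct}
D_{N_k}(J)\lesssim\eps^{7/5}\qquad\text{for all }J\subset I\text{ with }|J|\le\eps^{-k/10}.
\end{equation}
The case $k=0$ follows from Lemma \ref{base}. Assume \eqref{induct} for $k$, and let $J\subset I$ have length at most $\eps^{-(k+1)/10}$. Cut $J$ into $n=\lceil\eps^{-1/10}\rceil$ equal intervals $J_i$. By the triangle inequality,
\[
D_{N_k}(J)\le n^3\max_iD_{N_k}(J_i)\lesssim\eps^{11/10}.
\]
So $D_{N_k}(J)\le\eps$ for small $\eps$, and Lemma \ref{step} gives \eqref{induct} for $k+1$. This proves the claim.

Now take $N=N_{10A}$, so that $D_N(I)\lesssim\eps^{7/5}$. With $v=P_{20N}u$ as before, set
\begin{equation}\label{calE}
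\mathcal E(t)=E(v)+\|u\|_2^2-\|v\|_2^2 .
\end{equation}
Write $\theta(\xi)=\chi(\xi/(20N))^2$. Since $\|v\|_2\le M$, \eqref{coercive} gives
\[
\mathcal E(t)\sim\int\big(\xi^2\theta+1-\theta\big)|\hat u(t)|^2\,d\xi\sim\|u(t)\|_*^2 .
\]
By \eqref{veq} and conservation of $\|u\|_2$,
\[
\mathcal E'(t)=\mu\int(-v_{xx}+\mu v^5-2v)\,e\,dx .
\]
Hence $\int_I|\mathcal E'|\,dt\lesssim D_N(I)^2\lesssim\eps^{14/5}$ by Lemma \ref{flux}. So there is $C_1=C_1(M,A)\ge1$ such that
\[
\sup_{t\in I}\|u(t)\|_*^2\le C_1\big(\|u(0)\|_*^2+\eps^{14/5}\big).
\]

Let $c=(4C_1)^{-1/2}$. If $\|u(0)\|_*\le c\eps$ and $\eps$ is small, the right side is at most $\eps^2/2$. Thus, for every $T\le\eps^{-A}$, the bound $\sup_{[0,T]}\|u\|_*\le\eps$ implies $\sup_{[0,T]}\|u\|_*\le\eps/\sqrt2$. The bound holds for $T=0$, so by continuity it holds for $T=\eps^{-A}$. This proves Proposition \ref{long}, and with it Theorem \ref{main}.\qed

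\end{document}
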